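\documentclass[fleqn,11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\hd}[1]{\par\medskip\noindent\underline{\textbf{#1}}:\ }
\newcommand{\done}{\hspace{.5cm}$\blacksquare$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Td}{\mathrm{Todd}\,}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\rBP}{\widetilde{BP}}
\newcommand{\rMU}{\widetilde{MU}}
\title{Characters for Complex Bundles on Cycles of Bounded Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simons and Sullivan identified the differential $K$-theory of a compact manifold $X$ with a group of characters, defined on stably almost complex cycles of all odd dimensions. We determine to first order for which $N$ their bijection survives when only cycles of dimension at most $N$ are used. For $\dim X=d$ and odd $N\geq d-1$, with $C$ an absolute constant:

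\begin{center}
\begin{tabular}{|c|c|c|}
\hline
tangent bundle of $X$ & bijection holds for & can fail for \\
\hline
stably complex & every $N$ & no $N$ \\
\hline
stably complex after adding & $N\geq d+r-6$ & $N\leq d+r-C\sqrt{r\log r}$ \\
a real bundle of rank $r\leq d$ & & \\
\hline
arbitrary & $N\geq 2d-7$ & $N\leq 2d-C\sqrt{d\log d}$ \\
\hline
\end{tabular}
\end{center}

The middle column is Theorem BD (Bounded Dimension). The right column is Theorem OP (Optimality). It produces closed smooth manifolds carrying functions which obey every rule for a character through dimension $N$, yet come from no virtual bundle with connection. In particular the factor $2$ cannot be lowered.

\vspace{.3cm}
History and Acknowledgement: The theorem being sharpened is Theorem DG of [1]. The proof of Theorem BD applies Wilson's work [4] in the manner of the low degree theorems of Quillen [5] and Totaro [6]. The main new work is Theorem OP. It uses the Ravenel--Wilson relation [7] and the Johnson--Wilson computation [8].
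\end{abstract}

\section*{Introduction}

Let $X$ be a compact smooth manifold of dimension $d\geq1$, possibly with boundary. A stably almost complex manifold (SAC) is \emph{enriched} if its stable tangent bundle carries a $\C$-linear connection, of product form near any boundary. A \emph{cycle} is a closed odd-dimensional enriched SAC with a smooth map to $X$. A \emph{character} in the sense of [1] is a function $\varphi$ from cycles to $\C/\Z$, additive under disjoint union, with two properties.

\textit{i}) $\varphi(V'\times V)=\Td(V')\,\varphi(V)$ for each cycle $V$ and each closed even-dimensional enriched SAC $V'$.

\textit{ii}) There is a closed even form $\omega$ on $X$ such that $\varphi(\partial W)=\int_W\omega\wedge\Td W$ mod $\Z$ for each compact even-dimensional enriched SAC $W$ mapping to $X$.

A bundle with connection defines a character whose form $\omega$ is its Chern character form. Theorem DG of [1] says that this gives a bijection from differential $K$-theory $\hat K(X)$ to characters.

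The differential characters of Cheeger and Simons [2] need cycles of dimension at most $d$. Theorem DG uses cycles of every dimension. For odd $N\geq1$, define an \emph{$N$-character} to be an additive function on the cycles of dimension $\leq N$ which satisfies \textit{i}) when $\dim(V'\times V)\leq N$ and \textit{ii}) when $\dim W\leq N+1$. Restriction gives a homomorphism
\[
\mathrm{res}_N:\hat K(X)\longrightarrow\{N\textrm{-characters on }X\}.
\]

First goal: to find $N$ for which $\mathrm{res}_N$ is bijective.

\hd{Theorem BD (Bounded Dimension)} Suppose $TX\oplus\nu$ is stably complex for a real bundle $\nu$ of rank $r$. Then $\mathrm{res}_N$ is an isomorphism for every odd $N\geq\max(d-1,\,d+r-6)$. For any $X$ this holds for odd $N\geq\max(d-1,\,2d-7)$.

\medskip
The condition $N\geq d-1$ is needed already for $S^d$, since odd forms of degree above $N$ are invisible to $\mathrm{res}_N$.

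Second goal: to show that the extra $r$ dimensions are needed too.

\hd{Theorem OP (Optimality)} There is a constant $C$ with the following property. Let $2\leq r\leq d$, and let $N$ be odd with
\[
d-1\leq N\leq d+r-C\sqrt{r\log r}.
\]
Then there is a closed $\mathrm{spin}^c$ manifold $X$ of dimension $d$, with $TX\oplus\nu$ stably trivial for some $\nu$ of rank $r$, on which $\mathrm{res}_N$ is not onto. The missed $N$-character can be taken to have values in $\{0,\frac12\}$ and to vanish on all cycles of dimension less than $N$.

\medskip
Both theorems hold, with the same proofs, for unitary connections, real forms and $\mathbb{R}/\Z$. We do not close the gap between the error terms $6$ and $C\sqrt{r\log r}$.

The proofs also give a statement about complex bordism itself.

\hd{Corollary} For a compact $d$-manifold $X$, the $MU_*$-module $MU_*(X)$ is generated in degrees $\leq\max(d,2d-6)$. There are closed $d$-manifolds which require a generator of degree $2d-O(\sqrt{d\log d})$.

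\medskip
Other descriptions by characters are due to Benameur and Maghfoul [14], whose cycles carry auxiliary bundles, and to Yamashita and Yonekura [15], for Anderson duals of bordism theories. Hu [16] showed that finitely many spin cycles and torsion cycles determine a stable real bundle. Conner and Smith [17] began the comparison of $MU_*(X)$ with connective $K$-homology. A bound near $2d$ for the generators follows from Quillen's theorem [5] by duality. We know of no earlier lower bound of this size, for generators or for characters.

Sections 1 and 2 prove Theorem BD. The plan for Theorem OP is to work at the prime $2$ and at a large height $h$. Construction I gives a complex with a map to a sphere whose degree on any complex bordism class is divisible by a high power of $v_h$. (The degree is measured with coefficients in an auxiliary space.) This constraint disappears once all higher $v_j$ are made divisible by $v_h$. Construction II makes them divisible by allowing certain real summands in normal bundles. Construction III then produces a smooth manifold on which the degree is nonzero, but only in dimensions close to twice its own.

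\section*{\S0. Background about characters, bordism, and Brown--Peterson theory}

These are the results we quote. Write $MU_*$ for SAC bordism and $ku$ for connective $K$-theory, with $ku_*=\Z[u]$. The Todd orientation $\mu:MU\to ku$ sends $a\in MU_{2i}$ to $\Td(a)u^i$.

\medskip
0.1) [1] The map from $\hat K(X)$ to characters is bijective. A closed even form $\omega$ is the form of a character if $\int_W\omega\wedge\Td W\in\Z$ for all closed even-dimensional SACs $W$ in $X$.

0.2) [3] The $\Z/2$-graded group $\Ob_*(X)=MU_*(X)/(az-\Td(a)z)$ is naturally isomorphic to $K_*(X)$, via $\mu$.

0.3) [4] The components of the even spaces in the $\Omega$-spectra of $MU$ and $BP$ have torsion free homology, concentrated in even degrees. So does $BU\langle6\rangle$, the sixth space of $ku$.

\medskip
The remaining items are used only from Section 3 on. Let $BP$ be the Brown--Peterson spectrum at $2$, a retract of $MU_{(2)}$. Put
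\[
R=BP_*=\Z_{(2)}[v_1,v_2,\dots],\quad |v_j|=2^{j+1}-2,\quad v_0=2,\quad I_j=(v_0,\dots,v_{j-1}).
\]
Modulo $I_j$, the $2$-series $[2](x)$ is a power series in $x^{2^j}$ with leading coefficient $v_j$.

\medskip
0.4) [9] In the homotopy category of $MU_{(2)}$-modules there are associative unital rings $P(j)$ with $P(j)_*=R/I_j$ and $P(0)=BP$. The cofibre of $v_j$ on $P(j)$ is $P(j+1)$. We also use the standard fact that for $j\geq1$ the first Atiyah--Hirzebruch differential of $P(j)$, and of Morava $K(j)$, is $v_jQ_j$, where $Q_j$ is the Milnor operation.

0.5) [8, Theorems 3.2 and 5.1, and Appendix] Let $\Pi=(\mathbb{RP}^\infty)^{\wedge h}$. The $R$-module $\rBP_*(\Pi)$ has an exhaustive well-ordered filtration, each of whose subquotients is free over some $R/I_j$ with $1\leq j\leq h$. The class $\gamma\in\rBP_h(\Pi)$ of the bottom cell has annihilator $I_h$.

0.6) [10, Proposition 2.5], [11] The $I_h$-completed Johnson--Wilson ring spectrum $\hat E$ of height $h$ is Landweber exact: $\hat E_*\otimes_R-$ is exact on $BP_*BP$-comodules, and $\hat E_*(-)=\hat E_*\otimes_RBP_*(-)$. If $K(h)^*(D)$ is even for a spectrum $D$, then $K(h)^*(D)=\hat E^*(D)/I_h$.

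0.7) [12] There is a finite pointed complex $A$ with $\tilde K_*(A)=0$ and a map $S^a\to A$ which is nonzero in mod $2$ homology. One takes the cone on the Adams self map of a mod $2$ Moore space.

\section*{\S1. $N$-characters and truncated Conner--Floyd groups}

For any integer $j$ put
\[
\Ob_{\leq j}(X)=\big(MU_*(X)\otimes_{MU_*}\Z[u]\big)_j .
\]
This is the sum of the groups $MU_i(X)$ with $i\leq j$ and $i\equiv j$ mod $2$, modulo the relations $az=\Td(a)z$ with $\deg(az)\leq j$. The direct limits under multiplication by $u$ are $\Ob_{even}(X)$ and $\Ob_{odd}(X)$. Let $\mu_j$ be the map from $\Ob_{\leq j}(X)$ to the limit.

Call an $N$-character \emph{flat} if it satisfies \textit{ii}) with $\omega=0$. Connections extend over bordisms, so the flat $N$-characters form the group $\mathrm{Hom}(\Ob_{\leq N}(X),\C/\Z)$. Likewise the flat characters form $\mathrm{Hom}(\Ob_{odd}(X),\C/\Z)$.

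\hd{Proposition 1} Let $N\geq d-1$ be odd.

a) A flat $N$-character in the image of $\mathrm{res}_N$ vanishes on the kernel of $\mu_N$.

b) If $\mu_N$ is bijective and $\mu_{N+1}$ is onto, then $\mathrm{res}_N$ is bijective.

\hd{Proof} First, an $N$-character determines its form. Let $\delta$ be the difference of two forms satisfying \textit{ii}). For $0<2i\leq d$ take $W$ to be a $2i$-disk with the trivial connection, which is allowed as $d\leq N+1$. Then $\int_W\delta_{2i}$ is an integer. Shrinking the disk shows that it is zero, so $\delta_{2i}=0$. Next map a $2$-disk to a point and vary its connection. This varies $\int_W\Td W$ through an interval, so $\delta_0=0$.

Hence a character with flat restriction is flat. This gives a), and with 0.1) it gives injectivity in b).

Now let $\varphi$ be an $N$-character with form $\omega$. The map $W\mapsto\int_W\omega\wedge\Td W$ is a homomorphism $\Ob_{even}(X)\to\C$. By \textit{ii}) for closed $W$, it is integral on the image of $\mu_{N+1}$, which is everything. By 0.1) we may subtract the restriction of a character and assume that $\varphi$ is flat. Since $\mu_N$ is bijective, $\varphi$ extends to a flat character, and this comes from $\hat K(X)$ by 0.1). \done

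\section*{\S2. The restriction to $N$-characters is a bijection in the stated range}

Let $J$ be the kernel of the surjection $MU_*\to\Z[u]$. The next statement is a form of Wilson's splitting theorem.

\hd{Proposition 2} For a finite pointed complex $Y$, the map $\mu:\rMU^6(Y)\to\widetilde{ku}^6(Y)$ is onto, and its kernel is the degree $6$ part of $J\cdot\rMU^*(Y)$.

\hd{Proof} If $Y$ has only even cells, both cohomologies are free on the cells and the statement is clear.

The sixth spaces of $MU$ and $ku$ are simply connected and of finite type. By 0.3) they have CW models with only even cells. Let $Z$ and $B$ be their skeleta of a common dimension greater than $\dim Y$, with tautological classes $\iota_Z$ and $\iota_B$. Choose $s\in\rMU^6(B)$ with $\mu s=\iota_B$. Every class in $\widetilde{ku}^6(Y)$ is pulled back from $\iota_B$, so $\mu$ is onto.

Let $g:Z\to B$ classify $\mu\iota_Z$. By the even case, $\iota_Z-g^*s\in J\cdot\rMU^*(Z)$. Suppose $y=f^*\iota_Z$ satisfies $\mu y=0$. Then $gf$ is null homotopic, so $y=f^*(\iota_Z-g^*s)$ lies in $J\cdot\rMU^*(Y)$. \done

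\hd{Proposition 3} If $TX\oplus\nu$ is stably complex and $\nu$ has rank $r$, then $\mu_j$ is bijective for all $j\geq\max(d-1,\,d+r-6)$.

\hd{Proof} The disk bundle $X'$ of $\nu$ is a compact SAC of dimension $d+r$, homotopy equivalent to $X$. Put $Y=\Sigma^{j-d-r+6}(X'/\partial X')$. The exponent is nonnegative, so $Y$ is a space. Poincar\'e duality identifies $MU_*(X)$ with $\rMU^*(Y)$, taking degree $j$ to degree $6$. It does the same for $ku$, compatibly with $\mu$. So Proposition 2 gives $\Ob_{\leq j}(X)\cong ku_j(X)$ for $j\geq d+r-6$. The exact sequence
\[
H_{j+3}(X)\to ku_j(X)\xrightarrow{u}ku_{j+2}(X)\to H_{j+2}(X)
\]
shows that $u$ is bijective for $j\geq d-1$. \done

\hd{Proof of Theorem BD} Combine Propositions 1b) and 3. By Whitney's immersion theorem one may always take $r=d-1$. \done

\hd{Remark} Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. Cohen's immersion theorem [13] allows $r=d-\alpha(d)$, so $2d-7$ may be replaced by $2d-\alpha(d)-6$.

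\section*{\S3. Construction I: a map to a sphere with degrees divisible by $v_h^k$}

Fix $h\geq1$ and $m\geq2$, and set
\[
q=2^h,\qquad k=m-\alpha(m),\qquad w=q(m+1)-1,\qquad \ell=2w+2 .
\]
The graded ring in which the higher $v_j$ become divisible by $v_h$ is
\[
\Lambda=(R/I_h)[z_{h+1},z_{h+2},\dots]\big/(v_hz_j-v_j:\ j>h).
\]

Let $Y$ be a finite pointed complex, $x\in\rBP_{2i}(Y)$ and $y\in\rBP^{2c}(Y)$. Regard $y$ as a stable map to $\Sigma^{2c}BP$ and put
\[
\langle x,y\rangle=y_*x\in BP_{2i-2c}BP .
\]
For $c\in\Z$ let $\Gamma^c\subset BP_*BP$ be the graded subgroup of all such elements, as $Y$, $x$, $y$ vary. Wedges realize sums and smash products realize products. So the external direct sum $\Gamma=\bigoplus_c\Gamma^c$ is a commutative ring, graded both by $c$ and by degree.

Each homogeneous $v\in R$ gives two elements of $\Gamma$. Multiplying $x$ by $v$ gives $\eta_L(v)\in\Gamma^0$, still written $v$. Multiplying $y$ by $v$ gives $\eta_R(v)\in\Gamma^{-|v|/2}$, written $v'$. Let $e\in\Gamma^1$ be the copy of $1$ obtained from the generators on $S^2$. Using the unprimed action, put $\bar\Gamma=\Lambda\otimes_R\Gamma$.

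\hd{Proposition 4} There are homogeneous elements $\theta\in R$ and $\beta\in\bar\Gamma$, and an integer $k_0\geq0$, such that $\theta\equiv v_{h+1}^k$ mod $I_{h+1}$ and the homogeneous relation
\[
3.1)\qquad (v_h')^{k_0}\big(\theta'e^w-(v_h')^k\beta\big)=0
\]
holds in $\bar\Gamma$.

\medskip
The proof is in the Appendix to this section.

\hd{Construction I} Write $\beta=\langle x_1,y_1\rangle$, where $Y_1$ is a finite complex, $x_1\in\Lambda\otimes_R\rBP_*(Y_1)$ and $y_1\in\rBP^*(Y_1)$. By homogeneity $x_1$ has degree $2w$. Let $x_0$ and $y_0$ be the generators of the homology and cohomology of $S^{2w}$. On $S^{2w}\vee Y_1$ put
\[
x=1\otimes x_0+x_1,\qquad y=v_h^{k_0}(\theta y_0-v_h^ky_1).
\]
Then 3.1) says that $\langle x,y\rangle=0$ in $\Lambda\otimes_R\Gamma^c$, where $2c=\deg y$.

Suspend twice, keeping the names of the classes. We get $Y=S^\ell\vee\Sigma^2Y_1$ and a map $g:Y\to Z$ classifying $y$, where $Z$ is the base point component of the $(2c+2)$-nd space of $BP$. Let $C_g$ be the mapping cone of $g$, and let $\pi$ be the composite $C_g\to\Sigma Y\to S^{\ell+1}$.

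\hd{Proposition 5}

a) $g_*x=0$ in $\Lambda\otimes_R\rBP_*(Z)$.

b) The map $(\pi\wedge1)_*:\rBP_j(C_g\wedge\Pi)\to\rBP_{j-\ell-1}(\Pi)$ is zero for
\[
j<\ell+1+h+2(q-1)k .
\]

\hd{Proof} a) Let $\mathcal P\subset\rBP_*(Z)$ be the submodule of elements which are, rationally, $R$-linear combinations of spherical classes. By 0.3), $\rBP_*(Z)$ is torsion free. Also $R\otimes\pi_*Z\otimes\Q$ injects into $BP_*BP\otimes\Q=R\otimes R\otimes\Q$. Hence the stabilization map $\mathcal P\to BP_*BP$ is injective.

A double suspension is rationally a wedge of spheres. So any map from a double suspension to $Z$ carries $\rBP_*$ into $\mathcal P$. It follows that the image of $\mathcal P$ contains $\Gamma^c$. Inverting stabilization gives an $R$-linear map $\Gamma^c\to\rBP_*(Z)$. After tensoring with $\Lambda$, this map takes $\langle x,y\rangle=0$ to $g_*x$.

b) For $j\leq h$, the element $v_h$ acts injectively on $R/I_j$. The element $\theta$ is nonzero in the domain $R/(I_j,v_h)$, so it acts injectively on $R/(I_j,v_h^k)$. Together, these two properties pass to extensions and increasing unions. By 0.5), $v_h$ is injective on $\rBP_*(\Pi)$ and $\theta$ is injective on $\rBP_*(\Pi)/v_h^k$.

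Pull the suspensions of $y_0$ and $y_1$ back to $C_g$. Since $C_g\to\Sigma Y\to\Sigma Z$ is null, they satisfy $v_h^{k_0}(\theta y_0-v_h^ky_1)=0$ there. For $z\in\rBP_j(C_g\wedge\Pi)$, the slant products $z/y_i\in\rBP_*(\Pi)$ therefore satisfy
\[
\theta\,(z/y_0)=v_h^k\,(z/y_1).
\]
Thus $(\pi\wedge1)_*z=z/y_0$ is divisible by $v_h^k$. Now $\rBP_*(\Pi)$ vanishes below degree $h$, and $|v_h^k|=2(q-1)k$. \done

\section*{Appendix to \S3: A calculation with the $2$-series}

Let $b_i\in\Gamma^1$ be the pairing of the orientation class of $\mathbb{CP}^i$ with the homology class dual to its $i$-th power. So $b_1=e$. In $BP_*BP$ the series $b(x)=\sum_{i\geq1}b_ix^i$ carries the left formal group law to the right one. Hence
\[
3.2)\qquad [2]'(b(x))=b([2](x)),
\]
where a prime on a series is applied to its coefficients. All coefficients on both sides lie in $\Gamma^1$, so 3.2) holds in $\Gamma[[x]]$. This is the main relation of [7].

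\hd{Proof of Proposition 4} Over $R/I_h$ write $[2](x)=F(x^q)$, with $F(t)=\sum_{i\geq1}F_it^i$. Then $F_1=v_h$ and $F_2\equiv v_{h+1}$ mod $v_h$. Every $F_i$ has positive degree, so over $\Lambda$ we have $F=v_hG$ for a series $G(t)=t+\cdots$. In $\bar\Gamma$, where $2=0$, relation 3.2) becomes
\[
3.3)\qquad [2]'(b(x))=b\big(v_hG(x^q)\big).
\]

\textit{Step 1.} Consider the ideals $\mathfrak a_i=(v_1',\dots,v_i')$ of $\bar\Gamma$ for $0\leq i<h$, and
\[
\mathfrak a=\mathfrak a_{h-1}+(v_h-v_h'e^{q-1}).
\]
For $1\leq i\leq h$, the left side of 3.3) begins with $v_i'e^{2^i}x^{2^i}$ modulo $\mathfrak a_{i-1}$. The right side begins with $ev_hx^q$. So $e^{2^i}\mathfrak a_i\subset\mathfrak a_{i-1}$ for $1\leq i<h$, and $e\,\mathfrak a\subset\mathfrak a_{h-1}$. Since $\mathfrak a_0=0$,
\[
3.4)\qquad e^{q-1}\mathfrak a=0 .
\]

\textit{Step 2.} Define two series over $\bar\Gamma$ by
\[
H(t)=G(t)+\sum_{i\geq2}b_i(v_h')^{i-1}e^{(q-1)i-q}\,G(t)^i,\qquad
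B(H(t))=\sum_{i\geq1}b_i^q\,t^i .
\]
The exponents of $e$ are nonnegative. Since $H(t)=t+\cdots$, the second equation determines $B(t)=\sum_{i\geq1} B_it^i$. Modulo $\mathfrak a$, with $t=x^q$, the left side of 3.3) is $F'(\sum b_i^qt^i)$ and the right side is $v_h'e^qH(t)$. Substituting $H^{-1}(t)$ for $t$ gives
\[
3.5)\qquad F'(B(t))=v_h'e^q\,t\quad\bmod\mathfrak a .
\]

\textit{Step 3.} Let $\lambda(t)=\sum_{i\geq1}\lambda_it^i$ be the series over $R/I_h$ which solves
\[
\lambda+F_2\lambda^2+v_hF_3\lambda^3+v_h^2F_4\lambda^4+\cdots=t .
\]
Thus $F(v_h\lambda(t))=v_h^2t$, and $\lambda_i$ is homogeneous of degree $(i-1)|v_{h+1}|$. Modulo $v_h$ the equation is $\lambda+v_{h+1}\lambda^2=t$, whose solution is $\sum_{j\geq0}v_{h+1}^{2^j-1}t^{2^j}$. So
\[
\lambda_{2^j}\equiv v_{h+1}^{2^j-1}\quad\bmod v_h .
\]
Over $(\bar\Gamma/\mathfrak a)[1/v_h']$ the series $F'$ is invertible under composition. There 3.5) forces $B(t)=v_h'\lambda'(e^qt/v_h')$, that is,
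\[
(v_h')^{i-1}B_i=\lambda_i'\,e^{qi}.
\]

\textit{Step 4.} Multiply these identities over the powers $i=2^j$ in the binary expansion of $m$. Let $\theta\in R$ be a homogeneous lift of $\prod\lambda_{2^j}$. Then $\theta\equiv v_{h+1}^k$ mod $I_{h+1}$, and for some $k_0$
\[
(v_h')^{k_0}\Big(\theta'e^{qm}-(v_h')^k\prod B_{2^j}\Big)\in\mathfrak a .
\]
Multiply by $e^{q-1}$ and use 3.4). Taking for $\beta$ the component of $e^{q-1}\prod B_{2^j}$ in the appropriate bidegree gives 3.1). \done

\section*{\S4. Construction II: a real bundle which makes the higher $v_j$ divisible by $v_h$}

\hd{Lemma} Let $D$ be a spectrum built from a bottom cell $\iota:S^0\to D$ and cells of positive dimension. Suppose $U\in H^0(D;\F_2)$ has $Q_jU\neq0$. Then $1\wedge\iota:P(j)\to P(j)\wedge D$ extends to an $MU$-module map $P(j+1)\to P(j)\wedge D$.

\hd{Proof} We have $v_j\iota=0$ in $P(j)_*(D)$. For $j\geq1$ it is hit by the differential in 0.4). For $j=0$ the hypothesis gives $H_0(D;\Z_{(2)})=\Z/2$. The composite of $1\wedge\iota$ with $v_j$ is multiplication by the element $v_j\iota$, formed with the product of $P(j)$. So this composite is zero as a module map, and $1\wedge\iota$ extends over the cofibre of $v_j$. \done

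\medskip
Apply the Lemma to $D=\Sigma^{-1}\mathbb{RP}^\infty$ for $j=0,\dots,h-1$ and compose. This gives an $MU$-module map
\[
4.1)\qquad \Sigma^hP(h)\to BP\wedge\Pi,\qquad 1\mapsto\gamma .
\]

\hd{Construction II} Let $L_1,\dots,L_{h+2}$ be the tautological real line bundles on $(\mathbb{RP}^\infty)^{h+2}$, with $x_i=w_1(L_i)$. Let $T$ be the Thom spectrum of the virtual bundle
\[
\xi=(L_1-1)(L_2-1)\cdots(L_{h+2}-1),
\]
with mod $2$ Thom class $U$. Write $\iota$ for the bottom cell of any smash power of $T$. Let $T^\infty$ be the homotopy colimit of the $T^{\wedge s}$ along $1\wedge\iota$.

\hd{Proposition 6}

a) $Q_jU\neq0$ if and only if $j>h$.

b) There is a map $T\to\hat E$ which is the unit on the bottom cell.

c) There is an $R$-linear map $\rho:\Lambda\to P(h)_*(T^\infty)$ of degree zero with $\rho(1)=\iota$.

\hd{Proof} a) As $Q_j$ is a derivation, $Q_jU/U$ is the additive characteristic class whose value on a line bundle is $w_1^{2^{j+1}-1}$. Expand $\xi$ and use inclusion--exclusion. The value on $\xi$ is the sum of those monomials of
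\[
(x_1+\dots+x_{h+2})^{2^{j+1}-1}=\prod_{i=0}^{j}\big(x_1^{2^i}+\dots+x_{h+2}^{2^i}\big)
\]
which involve every variable. Different choices of terms in the product give different monomials. So the sum is nonzero exactly when $j+1\geq h+2$.

b) Since $Q_hU=0$, the Thom isomorphism commutes with $Q_h$. The $Q_h$-homology of $\F_2[x]$ is $\F_2[x^2]/(x^{2q})$. By the K\"unneth formula, that of $H^*(T;\F_2)$ is finite and even. So the spectral sequence for $K(h)^*(T)$ collapses after its first differential. Hence $K(h)^*(T)$ is even and contains a class restricting to $1$ on the bottom cell. By 0.6) this class lifts to $\hat E^0(T)$. The lift restricts to an element congruent to $1$ mod $I_h$. That element is a unit by completeness, and we divide by it.

c) Let $j>h$. By a) and the Lemma, applied for $h+1,\dots,j$, there is a module map $P(j+1)\to P(h+1)\wedge T^{\wedge(j-h)}$ taking $1$ to $\iota$. So $v_j\iota=0$ in $P(h+1)_*(T^{\wedge(j-h)})$. By the cofibre sequence in 0.4) there is
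\[
\epsilon_j\in P(h)_*(T^{\wedge(j-h)})\quad\textrm{with}\quad v_h\epsilon_j=v_j\iota .
\]

The product on $P(h)$ is not commutative, so we give each occurrence of $z_j$ its own place. Divide the factors of $T^\infty$ into consecutive blocks, one for each pair $(j,i)$ with $j>h$ and $i\geq1$. The block $(j,i)$ has $j-h$ factors. For a monomial $z=\prod z_j^{n_j}$, let $\rho(z)$ be the external product which has $\epsilon_j$ in the blocks $(j,i)$ with $i\leq n_j$ and $\iota$ in all other blocks. Extend $R/I_h$-linearly.

The products $\rho(z_jz)$ and $\rho(z)$ differ in one block, and external products are $R$-multilinear. So $v_h\rho(z_jz)=v_j\rho(z)$, and $\rho$ descends to $\Lambda$. \done

\section*{\S5. Construction III: closed manifolds with $N$-characters that come from no bundle}

We use the complex $A$ of 0.7) to make our bordism classes invisible to $K$-theory. Choose a finite complex $A^*$ which is Spanier--Whitehead dual to $A$, with stable pairing $\kappa:A^*\wedge A\to S^{a^*+a}$. Restricting $\kappa$ to $S^a$ gives a stable map $\tau:A^*\to S^{a^*}$, nonzero in mod $2$ homology. These choices are independent of $h$ and $m$.

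Take $h$ so large that $|v_h|>\dim A^*$. Then $\widetilde{P(h)}_{a^*}(A^*)=\tilde H_{a^*}(A^*;\F_2)$, so this group contains a class $\sigma$ with $\tau_*\sigma=1$.

\hd{Construction III} Follow $\rho$ by the external product with $\sigma$, and then by 4.1). This gives an $R$-linear map
\[
\bar\rho:\Lambda\to BP_{*+a^*+h}(T^\infty\wedge A^*\wedge\Pi),\qquad \tau_*\bar\rho(1)=\iota\wedge\gamma .
\]
Here and below we omit suspension isomorphisms and identity maps. Signs do not matter, because $2\gamma=0$.

By external product, $\bar\rho$ turns the class $x$ of Construction I into a class in $BP_*(T^\infty\wedge A^*\wedge\Pi\wedge Y)$. By Proposition 5a), $g_*$ kills this class. So it is the boundary of a class
\[
\zeta\in BP_n(T^\infty\wedge A^*\wedge\Pi\wedge C_g),\qquad n=\ell+1+a^*+h .
\]
The component of $x$ on $S^\ell$ is the generator, so
\[
5.1)\qquad (\tau\wedge\pi)_*\zeta=\iota\wedge\gamma .
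\]
Both $\zeta$ and 5.1) come from a finite stage $T^{\wedge s}$. An odd multiple of $\zeta$ lifts to $MU$ and still satisfies 5.1).

Now $MU\wedge T^{\wedge s}$ is a Thom spectrum. By the Pontryagin--Thom theorem, the lift is the image of the fundamental class $[M]\in MU_n(T^{\wedge s}\wedge M_+)$ of a closed smooth $n$-manifold $M$ under a map
\[
f:M\to A^*\wedge\Pi\wedge C_g .
\]
The stable normal bundle of $M$ is the sum of a complex bundle and $s$ pullbacks of $\xi$. The bundle $\xi$ is pulled back from the $2$-connected space $(\mathbb{RP}^\infty)^{\wedge(h+2)}$, so $M$ is $\mathrm{spin}^c$.

\medskip
Call a bordism class \emph{decomposable} if it is a sum of multiples of other classes by elements of $MU_*$ of positive degree.

\hd{Proposition 7} For some $N_0\geq n+2(q-1)k$ there is a nonzero homomorphism
\[
\chi:\rMU_{N_0}(M_+\wedge A)\to\Z/2
\]
which vanishes on decomposable classes.

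\hd{Proof} Consider the stable map
\[
\Phi:\ M_+\wedge A\xrightarrow{\,f\,}A^*\wedge\Pi\wedge C_g\wedge A
\xrightarrow{\,\kappa\,}\Sigma^{a^*+a}\,\Pi\wedge C_g
\xrightarrow{\,\pi\,}\Sigma^{a^*+a+\ell+1}\Pi .
\]
By Proposition 5b) it is zero on $BP$-homology in degrees below $n+a+2(q-1)k$.

We show that it is not zero in all degrees. Proposition 6b) and the product of $\hat E$ give a map $T^{\wedge s}\to\hat E$ which is the unit on $\iota$. This turns $[M]$ into a class in $\hat E_n(M)$. Take its product with the class of $S^a\to A$. By 5.1), $\Phi$ carries this product to the image of $\gamma$ in $\hat E_*(\Pi)$.

The class $\gamma$ is spherical, so by 0.5) it generates a subcomodule $R/I_h$ of $\rBP_*(\Pi)$. By 0.6) its image generates a copy of $\hat E_*/I_h\neq0$. So $\Phi$ is nonzero on $\hat E$-homology. By 0.6) again, it is nonzero on $BP$-homology.

Since $BP$ is a retract of $MU_{(2)}$, the $MU_*$-linear map $\rMU_*(M_+\wedge A)\to\rBP_*(\Pi)$ induced by $\Phi$ is nonzero. Let $N_0$ be the least degree in which it is nonzero. In that degree it kills decomposables, and its image is a nontrivial finite abelian $2$-group. Compose with a surjection from this image to $\Z/2$. \done

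\hd{Proof of Theorem OP} \textit{Choice of $h$ and $m$.} Let $n_1$ be a large real number. Choose $q=2^h$ within a factor $2$ of $\sqrt{n_1/\log n_1}$. Take $m$ maximal subject to
\[
n=2q(m+1)+1+a^*+h\leq n_1 .
\]
Then $2qm=n_1-O(q)$, $m=O(\sqrt{n_1\log n_1})$ and $\alpha(m)=O(\log n_1)$. Also $2(q-1)k\geq2qm-2m-2q\alpha(m)$. So, for an absolute constant $C_1$,
\[
5.2)\qquad N_0-n\geq n_1-C_1\sqrt{n_1\log n_1}.
\]

\textit{An upper bound for $N_0$.} Fix a closed stably parallelizable manifold $L$ having $A$ as a homotopy retract, and let $d_0=\dim L$. The double of a regular neighborhood of $A$ in Euclidean space will do. Then $M_+\wedge A$ is a stable summand of $(M\times L)_+$, and this summand has zero $K$-homology.

Choose $z$ with $\chi(z)\neq0$. It is indecomposable, so it is nonzero in $\Ob_{\leq N_0}(M\times L)$, as one sees by setting $u=0$. By 0.2), $\mu_{N_0}(z)=0$. The manifold $M$ has a normal bundle of rank $n$, so Proposition 3 gives
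\[
5.3)\qquad N_0<2n+d_0 .
\]

\textit{The manifold.} Given $d$, $r$ and $N$ as in the theorem, put
\[
t=N-d,\qquad n_1=\min\big(r,\ (N-d_0)/2\big).
\]
The hypotheses say that $t\geq-1$ and $r-t\geq C\sqrt{r\log r}$. If $C$ is large they force $r$ to be large, and so also $n_1\geq(r-1-d_0)/2$. Construct $M$ for this $n_1$. By 5.3), the number $i=N-N_0$ is positive.

Since $d\geq r$, we have $n_1-t\geq(r-t-d_0)/2$. So by 5.2), the number $j=N_0-n-d_0-t$ satisfies
\[
j\geq(C/2-C_1)\sqrt{r\log r}-\tfrac32d_0 ,
\]
which is positive for large $C$. Put
\[
X=M\times L\times S^i\times S^j .
\]
This is a closed $\mathrm{spin}^c$ manifold of dimension $N-t=d$. Its stable normal bundle is pulled back from $M$ and $n\leq r$, so it is represented by a bundle $\nu$ of rank $r$.

\textit{The $N$-character.} The spectrum $\Sigma^iM_+\wedge A$ is a stable summand of $X_+$. Projecting to it turns $\chi$ into a homomorphism $\chi:MU_N(X)\to\Z/2$ which kills decomposables. Define
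\[
\varphi(V)=\tfrac12\chi[V]\ \textrm{ if }\dim V=N,\qquad \varphi(V)=0\ \textrm{ if }\dim V<N .
\]
This function is additive and satisfies \textit{ii}) with $\omega=0$. In \textit{i}) both sides vanish when $\dim V'>0$, and the case $\dim V'=0$ follows because $\chi$ is a homomorphism. So $\varphi$ is a flat $N$-character.

It is nonzero on the suspension of $z$, which lies in the kernel of $\mu_N$ by 0.2). By Proposition 1a), $\varphi$ is not in the image of $\mathrm{res}_N$. \done

\hd{Proof of the Corollary} The quotient of $MU_j(X)$ by decomposables is the cokernel of $u:\Ob_{\leq j-2}(X)\to\Ob_{\leq j}(X)$. By Proposition 3 with $r=d-1$, it vanishes for $j>\max(d,2d-6)$. For the second statement take $r=d$ and $N$ maximal in the preceding proof. The homomorphism $\chi$ shows that $MU_N(X)$ contains an indecomposable class. \done

\section*{References}

\begin{enumerate}
\item Simons, James and Sullivan, Dennis. ``Characters for Complex Bundles and their Connections''. arXiv:1803.07129. 2018.

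\item Cheeger, Jeff and Simons, James. ``Differential Characters and Geometric Invariants''. Lecture Notes in Math. 1167. Springer. 1985.

\item Conner, P.E. and Floyd, E.E. ``The Relation of Cobordism to $K$-theories''. Lecture Notes in Math. 28. Springer. 1966.

\item Wilson, W.S. ``The $\Omega$-spectrum for Brown--Peterson Cohomology''. Part I, Comment. Math. Helv. 48. 1973. pp. 45-55. Part II, Amer. J. Math. 97. 1975. pp. 101-123.

\item Quillen, Daniel. ``Elementary Proofs of Some Results of Cobordism Theory Using Steenrod Operations''. Adv. Math. 7. 1971. pp. 29-56.

\item Totaro, Burt. ``Torsion Algebraic Cycles and Complex Cobordism''. J. Amer. Math. Soc. 10. 1997. pp. 467-493.

\item Ravenel, D.C. and Wilson, W.S. ``The Hopf Ring for Complex Cobordism''. J. Pure Appl. Algebra 9. 1977. pp. 241-280.

\item Johnson, D.C. and Wilson, W.S. ``The Brown--Peterson Homology of Elementary $p$-groups''. Amer. J. Math. 107. 1985. pp. 427-453.

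\item Strickland, N.P. ``Products on $MU$-modules''. Trans. Amer. Math. Soc. 351. 1999. pp. 2569-2606.

\item Hovey, Mark and Strickland, N.P. ``Morava $K$-theories and Localisation''. Mem. Amer. Math. Soc. 139, no. 666. 1999.

\item Landweber, P.S. ``Homological Properties of Comodules over $MU_*(MU)$ and $BP_*(BP)$''. Amer. J. Math. 98. 1976. pp. 591-610.

\item Adams, J.F. ``On the Groups $J(X)$, IV''. Topology 5. 1966. pp. 21-71.

\item Cohen, R.L. ``The Immersion Conjecture for Differentiable Manifolds''. Ann. of Math. 122. 1985. pp. 237-328.

\item Benameur, M.-T. and Maghfoul, M. ``Differential Characters in $K$-theory''. Differential Geom. Appl. 24. 2006. pp. 417-432.

\item Yamashita, Mayuko and Yonekura, Kazuya. ``Differential Models for the Anderson Dual to Bordism Theories and Invertible QFT's, I''. arXiv:2106.09270.

\item Hu, Jiahao. ``Invariants of Real Vector Bundles''. arXiv:2310.05061.

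\item Conner, P.E. and Smith, Larry. ``On the Complex Bordism of Finite Complexes''. Publ. Math. IH\'ES 37. 1969. pp. 117-221.
\end{enumerate}

\end{document}
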